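\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bfSigma}{\boldsymbol{\Sigma}}
\DeclareMathOperator{\powerset}{\mathcal{P}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\p}{p}

\begin{document}

\title[The number and complexity of Suslin sets in ZF]{Generic Vop\v{e}nka-like cardinals and the number and complexity of Suslin sets in ZF}
\author{Claude}
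\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that over any model of ZFC, a cardinal is generic Vop\v{e}nka-like if and only if it becomes $\aleph_1$ in a symmetric extension where the pointclass of all Suslin sets of reals cannot be mapped onto $\powerset(\aleph_1)$. This sharpens an equiconsistency theorem of Wilson and extends it to singular cardinals. In particular, ZF + $(2^{\aleph_1}\not\le|S_{\aleph_1}|)$ + ($\aleph_1$ is singular) has exactly the consistency strength of infinitely many $\omega$-Erd\H{o}s cardinals. We also show that if ZF is consistent then so is ZF + DC + (every Suslin set is $\bfSigma^1_2$) + $(\Theta=\aleph_3)$, although the same theory with $\Theta=\aleph_2$ requires a generic Vop\v{e}nka cardinal. These results answer both of the questions that Wilson asked about his theorem.
\end{abstract}

\maketitle

\section{Introduction}

For a tree $T$ on $\omega\times\lambda$, where $\lambda$ is an ordinal, let $\p[T]$ be the set of reals $z\in\omega^\omega$ such that $(z,f)$ is a branch of $T$ for some $f\in\lambda^\omega$. Sets of this form are \emph{$\lambda$-Suslin}. We write $S_\lambda$ for the pointclass of $\lambda$-Suslin sets and $S_\infty=\bigcup_\lambda S_\lambda$ for the pointclass of all \emph{Suslin} sets. The notation $|X|\le|Y|$ means that $X$ injects into $Y$, and $|X|\le^*|Y|$ means that $Y$ maps onto $X$. As usual, $\Theta$ is the supremum of the ordinals onto which the reals can be mapped.

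Shoenfield's theorem gives $\bfSigma^1_2\subset S_{\aleph_1}$ in ZF. With the axiom of choice every set of reals is Suslin and $|S_{\aleph_1}|=2^{\aleph_1}$. Without it, the Suslin sets can be both simple and scarce. Wilson \cite{Wil} related this possibility to a local form of the generic Vop\v{e}nka principle of Bagaria, Gitman, and Schindler \cite{BGS}. For structures $\mathcal{M}$ and $\mathcal{N}$ in the same language, let us write $\mathcal{M}\sqsubseteq\mathcal{N}$ if some generic extension contains an elementary embedding of $\mathcal{M}$ into $\mathcal{N}$.

\begin{definition}[ZFC; Wilson \cite{Wil}]
An uncountable cardinal $\kappa$ is \emph{generic Vop\v{e}nka-like} if among any $\kappa$ many structures of size less than $\kappa$, in a common language of size less than $\kappa$, there are two distinct ones $\mathcal{M}$ and $\mathcal{N}$ with $\mathcal{M}\sqsubseteq\mathcal{N}$. If in addition $\kappa$ is regular, it is a \emph{generic Vop\v{e}nka cardinal}.
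\end{definition}

\begin{theorem}[{Wilson \cite[Theorem 1.8]{Wil}}]\label{thm:wilson}
These three theories have the same consistency strength:
\begin{enumerate}
\item ZFC + there is a generic Vop\v{e}nka cardinal.
\item ZF + $(S_{\aleph_1}=\bfSigma^1_2)$ + $(\Theta=\aleph_2)$.
\item ZF + $(2^{\aleph_1}\not\le|S_{\aleph_1}|)$.
\end{enumerate}
\end{theorem}

The two directions of Wilson's proof do not quite match. The third theory implies that $\aleph_1^V$ is generic Vop\v{e}nka-like in all inner models of ZFC, but the model of that theory is built over $L$ from a \emph{regular} generic Vop\v{e}nka-like cardinal. Our main theorem closes this gap. It applies to every ground model and every cofinality, and it rules out surjections from $S_\infty$ as well as injections into $S_{\aleph_1}$.

\begin{theorem}[ZFC]\label{thm:main}
Let $\kappa$ be an uncountable cardinal. Each of these statements implies the other two:
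\begin{enumerate}
\item\label{m1} $\kappa$ is generic Vop\v{e}nka-like.
\item\label{m2} Some symmetric extension of $V$ satisfies $\kappa=\aleph_1$ and $2^{\aleph_1}\not\le^*|S_\infty|$.
\item\label{m3} Some symmetric extension of $V$ satisfies $\kappa=\aleph_1$ and $2^{\aleph_1}\not\le|S_{\aleph_1}|$.
\end{enumerate}
\end{theorem}

Wilson \cite[Question 1.11]{Wil} asked whether his third theory, or its analogue for $S_\infty$, is compatible with $\aleph_1$ being singular. Theorem \ref{thm:main} gives a positive answer to both versions from an optimal hypothesis.

\begin{corollary}\label{cor:singular}
These three theories have the same consistency strength:
\begin{enumerate}
\item\label{c1} ZFC + there are infinitely many $\omega$-Erd\H{o}s cardinals.
\item\label{c2} ZF + $(2^{\aleph_1}\not\le^*|S_\infty|)$ + ($\aleph_1$ is singular).
\item\label{c3} ZF + $(2^{\aleph_1}\not\le|S_{\aleph_1}|)$ + ($\aleph_1$ is singular).
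\end{enumerate}
\end{corollary}

Theorem \ref{thm:main} and its corollary will be proved in Section \ref{sec:main}. The implication from \eqref{m3} to \eqref{m1} in the theorem is Wilson's, and for regular $\kappa$ the implication from \eqref{m1} to \eqref{m2} is a counting argument adapted from his. The substantial new case is that of singular $\kappa$. Counting is of no use there, because $\aleph_1^\omega$ always injects into $S_{\aleph_1}$, and a strong limit cardinal $\kappa$ of countable cofinality satisfies $\kappa^\omega=2^\kappa$ in the ground model. Instead we will add generic subsets of $\kappa$ that cannot be told apart by Suslin sets. This is made possible by the next result, to be proved in Section \ref{sec:closed}. We call a poset \emph{$\mathord{\le}\eta$-closed} if its descending sequences of length at most $\eta$ have lower bounds.

\begin{proposition}[ZFC]\label{prop:closed}
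Let $\eta$ be an $\omega$-Erd\H{o}s cardinal, let $\mathcal{L}$ be a language of size less than $\eta$, let $\mathbb{Q}$ be a $\mathord{\le}\eta$-closed poset, and let $\dot{\mathcal{M}}$ be a $\mathbb{Q}$-name for an $\mathcal{L}$-structure of any size. Then there is a dense set $D\subset\mathbb{Q}$ such that in every generic extension of $V$, any two $V$-generic filters $K,K'\subset\mathbb{Q}$ with $K\cap K'\cap D\ne\emptyset$ satisfy
\[\dot{\mathcal{M}}_K\sqsubseteq\dot{\mathcal{M}}_{K'}\sqsubseteq\dot{\mathcal{M}}_K.\]
\end{proposition}

In the terminology of pinned equivalence relations (see Kanovei \cite{Kan}), the name $\dot{\mathcal{M}}$ is pinned for generic bi-embeddability below each condition in $D$. The combinatorial input is a form of Shelah's theorem on better quasi-orders at Erd\H{o}s cardinals \cite{She}. For a related use of that theorem, to count colored trees up to bi-embeddability, see Ulrich \cite{Ulr}.

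We turn to the second theory of Theorem \ref{thm:wilson}. It cannot be included in Corollary \ref{cor:singular}, as we will show at the end of Section \ref{sec:main}:

\begin{proposition}[ZF]\label{prop:regular}
If $S_{\aleph_1}=\bfSigma^1_2$ and $\Theta=\aleph_2$, then $\aleph_1$ is regular.
\end{proposition}

Martin and Solovay \cite{MS} obtained $S_{\aleph_1}=\bfSigma^1_2$ without large cardinals, but in a model of ZFC, where every set of reals is Suslin. Wilson obtained $S_\infty=\bfSigma^1_2$ from a generic Vop\v{e}nka cardinal and asked for the consistency strength of this statement over ZF and over ZF + DC \cite[Remark 1.9 and Question 1.10]{Wil}. In Section \ref{sec:coding} we will remove the large cardinal altogether.

\begin{theorem}\label{thm:coding}
If ZF is consistent, then so is ZF + DC + $(S_\infty=\bfSigma^1_2)$ + $(\Theta=\aleph_3)$.
\end{theorem}

Thus the bound on $\Theta$ in Theorem \ref{thm:wilson} cannot be relaxed by even one cardinal, and this remains so if DC is added and $S_{\aleph_1}$ is enlarged to $S_\infty$. The model will be the $L(\mathbb{R})$ of a ccc extension of $L$. We follow Martin and Solovay in using almost disjoint coding to make unions of $\aleph_1$ analytic sets $\bfSigma^1_2$. The additional task is to give the forcing so many automorphisms that every tree in $L(\mathbb{R})$ is constructible from a real.

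Two problems are left open by these results. The model for Theorem \ref{thm:coding} has an uncountable well-ordered set of reals, and we do not know the cost of avoiding one. It lies between an inaccessible cardinal and a generic Vop\v{e}nka cardinal.

\begin{question}
How strong is ZF + DC + $(S_\infty=\bfSigma^1_2)$ + $(\aleph_1\not\le2^{\aleph_0})$?
\end{question}

We also do not know whether Proposition \ref{prop:regular} needs its second hypothesis.

\begin{question}
Does ZF + $(S_{\aleph_1}=\bfSigma^1_2)$ prove that $\aleph_1$ is regular?
\end{question}

\section{Erd\H{o}s cardinals and closed forcing}\label{sec:closed}

This section is devoted to Proposition \ref{prop:closed}, and ZFC is assumed throughout. We use $\omega$-Erd\H{o}s cardinals in the sense of Baumgartner \cite{Bau}. All we need here is that such a cardinal $\eta$ is inaccessible and satisfies $\eta\to(\omega)^{<\omega}_\rho$ for all $\rho<\eta$ (see \cite[Section 1]{WilRem}).

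We will use two descriptions of the relation $\sqsubseteq$. First, if a transitive model of ZFC contains $\mathcal{M}$ and $\mathcal{N}$ and sees that $\mathcal{M}$ is countable, then it contains an elementary embedding of $\mathcal{M}$ into $\mathcal{N}$ as soon as some outer model does \cite[Lemma 2.6]{BGS}. By collapsing the structures involved, it follows that $\sqsubseteq$ is transitive and is absolute between transitive models of ZFC.

Second, consider the game $G(\mathcal{M},\mathcal{N})$ in which the players alternately choose $x_0\in\mathcal{M}$, $y_0\in\mathcal{N}$, $x_1\in\mathcal{M}$, $y_1\in\mathcal{N}$, and so on, and player II wins if $(x_0,\dots,x_n)$ and $(y_0,\dots,y_n)$ have the same type for all $n$. Then $\mathcal{M}\sqsubseteq\mathcal{N}$ if and only if player II has a winning strategy \cite[Proposition 4.1]{BGS}. Otherwise player I has one, since the game is closed.

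The following lemma is essentially due to Shelah \cite{She}; see also Eklof and Shelah \cite{ES} and Wilson \cite[Section 2]{Wil}. We include a proof by the method of chaining strategies that is familiar from better quasi-order theory, as in van Engelen, Miller, and Steel \cite{EMS}.

\begin{lemma}\label{lem:wqo}
Let $\mathcal{L}$ be a language and assume $\eta\to(\omega)^{<\omega}_\rho$ where $\rho=2^{|\mathcal{L}|+\aleph_0}$. For every sequence $(\mathcal{M}_\xi:\xi<\eta)$ of $\mathcal{L}$-structures there are $\xi<\zeta<\eta$ with $\mathcal{M}_\xi\sqsubseteq\mathcal{M}_\zeta$.
\end{lemma}

\begin{proof}
If not, then for all $\xi<\zeta<\eta$ we may choose a winning strategy for player I in $G(\mathcal{M}_\xi,\mathcal{M}_\zeta)$, regarded as a function $\sigma_{\xi,\zeta}:\mathcal{M}_\zeta^{<\omega}\to\mathcal{M}_\xi$. By recursion on $n\ge1$, define for all $\xi_0<\dots<\xi_n<\eta$ an element of $\mathcal{M}_{\xi_0}$ by
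\[x(\xi_0,\dots,\xi_n)=\sigma_{\xi_0,\xi_1}\big(x(\xi_1,\xi_2),x(\xi_1,\xi_2,\xi_3),\dots,x(\xi_1,\dots,\xi_n)\big).\]
For $n=1$ the argument of the strategy is the empty sequence. Let $c(\xi_0,\dots,\xi_n)$ be the type in $\mathcal{M}_{\xi_0}$ of the tuple
\[\big(x(\xi_0,\xi_1),\dots,x(\xi_0,\dots,\xi_n)\big).\]
There are at most $\rho$ types, so $c$ has a homogeneous set $\xi_0<\xi_1<\cdots$ of order type $\omega$.

In $G(\mathcal{M}_{\xi_0},\mathcal{M}_{\xi_1})$, let player II make the moves $y_n=x(\xi_1,\dots,\xi_{n+2})$ against $\sigma_{\xi_0,\xi_1}$. The moves of player I are then $x_n=x(\xi_0,\dots,\xi_{n+1})$. The types of $(x_0,\dots,x_n)$ and $(y_0,\dots,y_n)$ are $c(\xi_0,\dots,\xi_{n+1})$ and $c(\xi_1,\dots,\xi_{n+2})$, which are equal. So player II defeats $\sigma_{\xi_0,\xi_1}$, a contradiction.
\end{proof}

We will apply the lemma twice, once to build a long sequence of conditions whose structures decrease with respect to $\sqsubseteq$, and once to see that they cannot decrease strictly.

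\begin{proof}[Proof of Proposition \ref{prop:closed}]
For $p,p'\in\mathbb{Q}$, write $p\lhd p'$ if $(p,p')$ forces in $\mathbb{Q}\times\mathbb{Q}$ that $\dot{\mathcal{M}}_{\dot K_0}\sqsubseteq\dot{\mathcal{M}}_{\dot K_1}$, where $\dot K_0$ and $\dot K_1$ name the left and right generic filters. This relation persists when either condition is strengthened.

\begin{claim*}
For every sequence $(q_\xi:\xi<\eta)$ in $\mathbb{Q}$ there are $\xi<\zeta<\eta$ and conditions $p\le q_\xi$ and $p'\le q_\zeta$ such that $p\lhd p'$.
\end{claim*}

To see this, force with the full support product $\mathbb{Q}^\eta$ below $(q_\xi:\xi<\eta)$, obtaining filters $(K_\xi:\xi<\eta)$. The product is $\mathord{\le}\eta$-closed, so it preserves both the value of $\rho=2^{|\mathcal{L}|+\aleph_0}<\eta$ and the relation $\eta\to(\omega)^{<\omega}_\rho$. By Lemma \ref{lem:wqo} in the extension, $\dot{\mathcal{M}}_{K_\xi}\sqsubseteq\dot{\mathcal{M}}_{K_\zeta}$ for some $\xi<\zeta$. By absoluteness this holds in $V[K_\xi\times K_\zeta]$, so it is forced by some $(p,p')\le(q_\xi,q_\zeta)$. The claim follows.

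Now define
\[D=\{p\in\mathbb{Q}:p\lhd p'\text{ and }p'\lhd p\text{ for some }p'\in\mathbb{Q}\}.\]
To show that $D$ is dense, fix $q\in\mathbb{Q}$. We choose conditions $r_\xi,q_\xi\le q$ by recursion on $\xi<\eta$ so that the $r_\xi$ are descending. At stage $\xi$, use closure to find $r\le q$ below all earlier $r_{\xi'}$. The claim for the constant sequence with value $r$ gives $r_\xi,q_\xi\le r$ with $r_\xi\lhd q_\xi$.

Whenever $\xi<\zeta<\eta$ we have $q_\zeta\le r_\xi$, and hence $q_\zeta\lhd q_\xi$. Apply the claim to $(q_\xi:\xi<\eta)$ to get $\xi<\zeta$, $p\le q_\xi$, and $p'\le q_\zeta$ with $p\lhd p'$. Since $q_\zeta\lhd q_\xi$, we also have $p'\lhd p$. So $p$ is an extension of $q$ in $D$.

Finally, suppose that $K$ and $K'$ are $V$-generic filters in a generic extension $W$ of $V$, and that $p\in K\cap K'\cap D$. Let $p'$ witness $p\in D$ and let $H\subset\mathbb{Q}$ be $W$-generic with $p'\in H$. Then $K\times H$ and $H\times K'$ are $V$-generic, so
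\[\dot{\mathcal{M}}_K\sqsubseteq\dot{\mathcal{M}}_H\sqsubseteq\dot{\mathcal{M}}_{K'}.\]
By transitivity and absoluteness, $\dot{\mathcal{M}}_K\sqsubseteq\dot{\mathcal{M}}_{K'}$ holds in $W$. The reverse relation follows by exchanging $K$ and $K'$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin by listing the results that we take from Wilson \cite{Wil}. A set $\mathscr{A}\subset H_\kappa$ of structures in a language of size less than $\kappa$ is \emph{generically hereditary} if it is downward closed in $H_\kappa$ under $\sqsubseteq$. The first three statements are theorems of ZFC and the last is a theorem of ZF.
\begin{enumerate}
\item[(W1)] A singular cardinal is generic Vop\v{e}nka-like if and only if it is a limit of $\omega$-Erd\H{o}s cardinals \cite[Proposition 1.3]{Wil}.
\item[(W2)] If $\kappa$ is a generic Vop\v{e}nka cardinal, then it is inaccessible and each generically hereditary subset of $H_\kappa$ is $\Sigma_1$-definable over $H_\kappa$ with parameters \cite[Lemma 1.2 and Proposition 1.7]{Wil}. In particular there are at most $\kappa$ such sets.
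\item[(W3)] A generic Vop\v{e}nka cardinal $\kappa$ remains one after forcing with a poset in $V_\kappa$ \cite[Lemma 4.2]{Wil}.
\item[(W4)] If $2^{\aleph_1}\not\le|S_{\aleph_1}|$, then all inner models of ZFC regard $\aleph_1^V$ as generic Vop\v{e}nka-like \cite[Lemma 4.4]{Wil}.
\end{enumerate}
We will also use without comment the absoluteness of the statement $z\in\p[T]$ between transitive models of ZF. For symmetric extensions, see Jech \cite[Chapter 15]{Jec}.

Assume ZFC and let $\kappa$ be generic Vop\v{e}nka-like. We first define an auxiliary poset $\mathbb{A}$. If $\kappa$ is regular, $\mathbb{A}$ is trivial. If $\kappa$ is singular, use (W1) to fix an increasing sequence $(\eta_i:i<\cf(\kappa))$ of $\omega$-Erd\H{o}s cardinals, cofinal in $\kappa$, with $\eta_0>\cf(\kappa)$. Let $E_i$ be the interval of ordinals $[\eta_i,\eta_i^+)$. Then $\mathbb{A}$ consists of the partial functions $a$ from $\bigcup_iE_i$ to $2$ such that
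\[|\dom(a)\cap E_i|\le\eta_i\quad\text{for all }i<\cf(\kappa),\]
ordered by reverse inclusion. Interchanging the values $0$ and $1$ on a fixed set of ordinals is an automorphism of $\mathbb{A}$, and these automorphisms show that $\mathbb{A}$ is weakly homogeneous.

Let $\mathbb{P}$ be the finite support product of the posets $\Col(\omega,\beta)$ for $0<\beta<\kappa$ and of copies $\mathbb{A}_k$ of $\mathbb{A}$ for $k<\omega$. For $\alpha<\kappa$ and $m<\omega$, the factors with $\beta<\alpha$ or $k<m$ form a subproduct
\[\mathbb{P}_{\alpha,m}=\Col(\omega,\mathord{<}\alpha)\times\mathbb{A}^m.\]
Let $\Gamma$ be the product of the automorphism groups of the factors, acting coordinatewise on $\mathbb{P}$, and let $\Gamma_{\alpha,m}$ be the subgroup acting trivially on $\mathbb{P}_{\alpha,m}$. These subgroups are normal and downward directed, so they generate a normal filter. Fix a $V$-generic filter $G\subset\mathbb{P}$, let $N\subset V[G]$ be the resulting symmetric extension, and put $G_{\alpha,m}=G\cap\mathbb{P}_{\alpha,m}$. Without the factors $\mathbb{A}_k$, this is the usual construction of a Solovay or Feferman--L\'evy model.

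Suppose that $\kappa$ is singular and $\alpha<\eta_i$. Splitting each condition of $\mathbb{A}$ at $\eta_i$ gives a factorization
\begin{equation}\label{eq:factor}
\mathbb{P}_{\alpha,m}\cong\mathbb{S}\times\mathbb{Q},\quad\text{where }|\mathbb{S}|<\eta_i\text{ and }\mathbb{Q}\text{ is }\mathord{\le}\eta_i\text{-closed}.\tag{$\dagger$}
\end{equation}
Here $\mathbb{S}$ consists of $\Col(\omega,\mathord{<}\alpha)$ and the $m$ lower parts, and $\mathbb{Q}$ consists of the $m$ upper parts. The bound on $|\mathbb{S}|$ holds because $\eta_i$ is inaccessible and $i<\eta_i$, so that $\bigcup_{j<i}E_j$ is bounded in $\eta_i$.

\begin{lemma}\label{lem:model}
A subset of an element of $V$ belongs to $N$ if and only if it belongs to some $V[G_{\alpha,m}]$. Moreover, $\aleph_1^N=\kappa$.
\end{lemma}

\begin{proof}
Every $\mathbb{P}_{\alpha,m}$-name is hereditarily symmetric, so $V[G_{\alpha,m}]\subset N$. Conversely, let $\dot Y$ be a name fixed by $\Gamma_{\alpha,m}$, and suppose $p\Vdash\check y\in\dot Y$. If $q$ extends the restriction of $p$ to $\mathbb{P}_{\alpha,m}$, then weak homogeneity of the other factors gives $\pi\in\Gamma_{\alpha,m}$ with $\pi(p)$ compatible with $q$. Hence $q$ cannot force $\check y\notin\dot Y$. So the restriction of $p$ already forces $\check y\in\dot Y$. It follows that if $\dot Y_G$ is a subset of an element of $V$, then $\dot Y_G\in V[G_{\alpha,m}]$.

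All ordinals below $\kappa$ are countable in $N$. By the first part, it remains to check that $\kappa$ is uncountable in each $V[G_{\alpha,m}]$. For regular $\kappa$ this holds because $|\mathbb{P}_{\alpha,m}|<\kappa$. For singular $\kappa$, take $\eta_i>\alpha$ and use \eqref{eq:factor}: forcing with $\mathbb{Q}$ and then with $\mathbb{S}$ preserves the cardinal $\eta_i<\kappa$.
\end{proof}

\begin{lemma}\label{lem:regular-case}
If $\kappa$ is regular, then $N\models2^{\aleph_1}\not\le^*|S_\infty|$.
\end{lemma}

\begin{proof}
In this case $\mathbb{P}$ is the L\'evy collapse of the inaccessible cardinal $\kappa$. We follow the idea of \cite[Lemma 4.3]{Wil}, with the $\kappa$-chain condition in place of condensation.

Let $\mathcal{L}$ have an $|s|$-ary relation symbol $R_s$ for each nonempty $s\in\omega^{<\omega}$. For an $\mathcal{L}$-structure $\mathcal{M}$, let $\p[\mathcal{M}]$ be the set of reals $z$ for which there is $f\in\mathcal{M}^\omega$ with $f\restriction n\in R^{\mathcal{M}}_{z\restriction n}$ for all $n\ge1$. A tree $T$ on $\omega\times\lambda$, where we may take $\lambda$ to be infinite, yields an $\mathcal{L}$-structure $\mathcal{M}_T$ on $\lambda$ with $R_s=\{u:(s,u)\in T\}$, and $\p[\mathcal{M}_T]=\p[T]$.

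Fix $\alpha<\kappa$ and let $W=V[G_{\alpha,0}]$. For a tree $T\in W$, define in $W$ the generically hereditary set
\[\mathscr{A}_T=\{\mathcal{M}\in H_\kappa:\mathcal{M}\sqsubseteq\mathcal{M}_T\}.\]
We claim that $V[G]$ satisfies
\[\p[T]=\bigcup\{\p[\mathcal{M}]:\mathcal{M}\in\mathscr{A}_T\}.\]
Each $\mathcal{M}\in\mathscr{A}_T$ is countable in $V[G]$, so it embeds into $\mathcal{M}_T$ there, and hence $\p[\mathcal{M}]\subset\p[T]$. For the other inclusion, let $(z,f)\in V[G]$ be a branch of $T$. Because $V[G]$ is a $\kappa$-cc extension of $W$, some elementary substructure of $\mathcal{M}_T$ that lies in $W$ and has size less than $\kappa$ there contains $\ran(f)$. An isomorphic copy $\mathcal{M}\in H_\kappa^W$ of this substructure belongs to $\mathscr{A}_T$ and satisfies $z\in\p[\mathcal{M}]$.

By (W3) and (W2) there are at most $\kappa$ possibilities for $\mathscr{A}_T$, so the trees in $W$ have at most $\kappa$ different projections in $V[G]$. Letting $\alpha$ vary and using Lemma \ref{lem:model}, we see that $S_\infty^N$ has size at most $\kappa$ in $V[G]$. But $\powerset(\kappa)^N$ includes $\powerset(\kappa)^V$, which has size greater than $\kappa$ in $V[G]$. So not even $V[G]$ has a surjection from $S_\infty^N$ onto $\powerset(\kappa)^N$.
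\end{proof}

\begin{lemma}\label{lem:singular-case}
If $\kappa$ is singular, then $N\models2^{\aleph_1}\not\le^*|S_\infty|$.
\end{lemma}

\begin{proof}
Suppose that $F\in N$ maps $S_\infty^N$ onto $\powerset(\kappa)^N$. Take a hereditarily symmetric name $\dot F$ for $F$, fixed by $\Gamma_{\alpha,m}$. Let $\dot X$ be the canonical name for the subset of $\kappa$ added by $\mathbb{A}_m$, which is the first copy of $\mathbb{A}$ outside $\mathbb{P}_{\alpha,m}$. Then $X=\dot X_G$ is in $N$, so there is a tree $T\in N$ on some $\omega\times\lambda$, with $\lambda$ infinite, such that $F(\p[T]^N)=X$. We will change one bit of $X$ without changing $F$ or $\p[T]^N$.

By Lemma \ref{lem:model}, $T\in V[G_{\beta,n}]$ for some $\beta<\kappa$ and some $n>m$. Let $\dot T$ be a $\mathbb{P}_{\beta,n}$-name for $T$ that is forced to be a tree on $\omega\times\lambda$. Choose $i$ with $\beta<\eta_i$, factor $\mathbb{P}_{\beta,n}$ as $\mathbb{S}\times\mathbb{Q}$ according to \eqref{eq:factor}, and write $G_{\beta,n}=g\times K$.

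We absorb the small factor into a language. Let $\mathcal{L}$ have an $|s|$-ary relation symbol $R_{r,s}$ for each $r\in\mathbb{S}$ and each nonempty $s\in\omega^{<\omega}$. Then $|\mathcal{L}|<\eta_i$. Let $\dot{\mathcal{M}}$ be a $\mathbb{Q}$-name such that for every $V$-generic $H\subset\mathbb{Q}$, the structure $\dot{\mathcal{M}}_H$ has universe $\lambda$ and interprets $R_{r,s}$ as
\[R^H_{r,s}=\{u\in\lambda^{|s|}:(r,q)\Vdash(\check s,\check u)\in\dot T\text{ for some }q\in H\}.\]
Whenever $g\times H$ is $V$-generic and $s$ is nonempty, the forcing theorem gives
\begin{equation}\label{eq:tree}
(s,u)\in\dot T_{g\times H}\iff u\in R^H_{r,s}\text{ for some }r\in g.\tag{$\ddagger$}
\end{equation}
Let $D\subset\mathbb{Q}$ be the dense set given by Proposition \ref{prop:closed} for $\eta_i$ and $\dot{\mathcal{M}}$.

Choose $p\in G$ that forces $\dot F(\p[\dot T])=\dot X$ to hold in the symmetric extension, and whose $\mathbb{Q}$-component extends an element of $D$. The $\mathbb{A}_m$-component of $p$ is undefined at some $\gamma\in E_i$. Let $\pi\in\Gamma_{\alpha,m}$ interchange the values $0$ and $1$ at $\gamma$ in the factor $\mathbb{A}_m$ and do nothing else. Then $G'=\pi[G]$ is $V$-generic, and it contains $p$ because $\pi(p)=p$.

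Since $\pi$ permutes the hereditarily symmetric names and fixes $\dot F$, the symmetric extension given by $G'$ is again $N$, and $\dot F_{G'}=F$. Also $\dot X_{G'}=X\mathbin{\triangle}\{\gamma\}$. Because $\gamma\ge\eta_i$, the restriction of $G'$ to $\mathbb{P}_{\beta,n}$ has the form $g\times K'$ with the same $g$. Putting $T'=\dot T_{g\times K'}$, we conclude from $p\in G'$ that
\[F(\p[T']^N)=X\mathbin{\triangle}\{\gamma\}\ne X=F(\p[T]^N).\]

On the other hand, $K\cap K'\cap D\ne\emptyset$ by the choice of $p$. So a generic extension of $V[G]$ contains an elementary embedding $j:\dot{\mathcal{M}}_K\to\dot{\mathcal{M}}_{K'}$. If $(z,f)$ is a branch of $T$, then $(z,j\circ f)$ is a branch of $T'$ by \eqref{eq:tree}. By absoluteness it follows that $\p[T]^N\subset\p[T']^N$. An embedding in the opposite direction gives the opposite inclusion. Thus $\p[T]^N=\p[T']^N$, a contradiction.
\end{proof}

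\begin{proof}[Proof of Theorem \ref{thm:main}]\ \par
\eqref{m1} implies \eqref{m2}: The model $N$ is as required by Lemmas \ref{lem:model}, \ref{lem:regular-case}, and \ref{lem:singular-case}.

\eqref{m2} implies \eqref{m3}: The inverse of an injection $\powerset(\aleph_1)\to S_{\aleph_1}$, extended by a constant value, would be a surjection $S_\infty\to\powerset(\aleph_1)$.

\eqref{m3} implies \eqref{m1}: In $V$, let $\mathscr{B}$ be a set of $\kappa$ structures of size less than $\kappa$ in a language of size less than $\kappa$. Take a set of ordinals $B\in V$ such that $\mathscr{B}$ belongs to $L[B]$ and has these properties there. Then $L[B]$ is an inner model of the given symmetric extension. By (W4) there are distinct $\mathcal{M},\mathcal{N}\in\mathscr{B}$ with $\mathcal{M}\sqsubseteq\mathcal{N}$ in $L[B]$, and hence in $V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:singular}]\ \par
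$\Con\eqref{c1}$ implies $\Con\eqref{c2}$: The supremum $\kappa$ of the first $\omega$ many $\omega$-Erd\H{o}s cardinals is generic Vop\v{e}nka-like by (W1). It still has countable cofinality in the extension provided by Theorem \ref{thm:main}.

\eqref{c2} implies \eqref{c3}: Invert an injection as above.

$\Con\eqref{c3}$ implies $\Con\eqref{c1}$: Let $f:\omega\to\aleph_1$ be cofinal. In $L[f]$ the cardinal $\aleph_1^V$ is singular, and it is generic Vop\v{e}nka-like by (W4). So it is a limit of $\omega$-Erd\H{o}s cardinals there by (W1).
\end{proof}

We finish the section by showing that the second theory of Theorem \ref{thm:wilson} has no singular version.

\begin{proof}[Proof of Proposition \ref{prop:regular}]
Work in ZF, and assume that $S_{\aleph_1}=\bfSigma^1_2$ and that $\kappa=\aleph_1$ is singular. We will show that $\Theta>\aleph_2$. For $f\in\kappa^\omega$ define
\[B_f=\{n^\frown w:w\text{ codes a well-ordering of a subset of }\omega\text{ of order type at most }f(n)\}.\]
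This set is $\aleph_1$-Suslin, since membership is witnessed by an order-preserving map into $f(n)$. The function $f\mapsto B_f$ is therefore an injection of $\kappa^\omega$ into $S_{\aleph_1}$. The reals map onto $\bfSigma^1_2$, so it suffices to inject $\aleph_2$ into $\kappa^\omega$.

Fix a cofinal $f\in\kappa^\omega$, a real $x$, and a $\Sigma^1_2$ formula $\varphi$ with $B_f=\{z:\varphi(z,x)\}$. For $n<\omega$ and $\alpha<\kappa$, the inequality $\alpha\le f(n)$ is equivalent to the statement that some code $w$ for $\alpha$ satisfies $\varphi(n^\frown w,x)$. This statement is $\Sigma^1_2$ in $x$ and any code for $\alpha$. By Shoenfield absoluteness it has the same truth value in $V$, $V[h]$, and $L[x][h]$ for every $V$-generic $h\subset\Col(\omega,\omega+\alpha)$. Hence $f$ can be defined from the forcing relation of $L[x]$, and so $f\in L[x]$.

Now let $A\subset\kappa$. In the ZFC model $L[x,A]$, the uncountable cardinal $\kappa$ is singular in $L[x]$, so $x^\sharp$ does not exist. By Jensen's covering theorem relativized to $x$, the nonexistence of $x^\sharp$ implies that $L[x]$ computes successors of singular cardinals correctly (see \cite[Chapter 18]{Jec}). Thus $\kappa^{+L[x,A]}=\kappa^{+L[x]}$. Every ordinal below $\aleph_2$ is coded by some such $A$, so $\aleph_2=\kappa^{+L[x]}$. Finally, K\"onig's theorem in $L[x]$ gives an injection of $\kappa^{+L[x]}$ into $\kappa^\omega$.
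\end{proof}

\section{Proof of Theorem \ref{thm:coding}}\label{sec:coding}

The forcing in this section is defined in $L$. Let $R$ be the set of constructible reals, so $|R|=\aleph_1$. Fix a recursive bijection between $\omega^{<\omega}$ and $\omega$, and for a real $r$ let $d_r\subset\omega$ be the set of codes of initial segments of $r$. These sets are infinite and pairwise almost disjoint.

Our building block is the almost disjoint coding order of Jensen and Solovay \cite{JS}. Let $\mathbb{J}$ consist of the pairs $(s,F)$ with $s\in2^{<\omega}$ and $F\subset R$ finite. We put $(s',F')\le(s,F)$ if $s'\supset s$, $F'\supset F$, and $s'(k)=0$ whenever $|s|\le k<|s'|$ and $k\in\bigcup_{r\in F}d_r$. Pairs with the same first component are compatible, and any compatible pairs $(s,F)$ and $(t,E)$ have the common extension $(s\cup t,F\cup E)$. For finite functions $p$ and $q$ with values in $\mathbb{J}$, we write $p\le q$ if $\dom(p)\supset\dom(q)$ and $p(i)\le q(i)$ for all $i\in\dom(q)$.

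A bookkeeping function would destroy the symmetry that we need, so at each stage we code every available name, and we code it $\aleph_2$ times. Define sets $I_\xi$ and posets $\mathbb{C}_\xi$ by recursion on $\xi\le\omega_2$:
\begin{itemize}
\item $I_\xi$ is the set of triples $(\zeta,a,\nu)$ such that $\zeta<\xi$, $\nu<\omega_2$, and $a$ is a function assigning to each $r\in R$ a countable (possibly empty) subset of $\mathbb{C}_\zeta$.
\item $\mathbb{C}_\xi$ is the set of finite partial functions $p$ from $I_\xi$ to $\mathbb{J}$, ordered as above, such that
\begin{equation}\label{eq:condition}
\text{if }p(\zeta,a,\nu)=(s,F)\text{ and }r\in F,\text{ then }p\le q\text{ for some }q\in a(r).\tag{$*$}
\end{equation}
\end{itemize}
Let $I=I_{\omega_2}$ and $\mathbb{C}=\mathbb{C}_{\omega_2}=\bigcup_{\xi<\omega_2}\mathbb{C}_\xi$. Because $\aleph_2^{\aleph_1}=\aleph_2$, induction shows that all of these sets have size at most $\aleph_2$. Let $G\subset\mathbb{C}$ be $L$-generic.

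\begin{lemma}\label{lem:ccc}
Conditions $p,q\in\mathbb{C}$ are compatible if and only if $p(i)$ and $q(i)$ are compatible for all $i\in\dom(p)\cap\dom(q)$. Consequently $\mathbb{C}$ is ccc.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, define $u$ on $\dom(p)\cup\dom(q)$ by taking the common extension $(s\cup t,F\cup E)$ at each shared coordinate and copying $p$ or $q$ elsewhere. Then $u\le p,q$. Each instance of \eqref{eq:condition} for $u$ arises from an instance for $p$ or for $q$, and the same witness works. So $u\in\mathbb{C}$.

Given uncountably many conditions, we can thin them out so that their domains form a $\Delta$-system and their first components agree at each coordinate of the root. Any two of the remaining conditions are compatible.
\end{proof}

\begin{lemma}\label{lem:code}
In $L[G]$, for every $A\subset R$ there is $c\subset\omega$ such that
\[A=\{r\in R:c\cap d_r\text{ is finite}\}.\]
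\end{lemma}

\begin{proof}
Take a name $\dot A$ for $A$. In $L$, choose for each $r\in R$ an antichain $a(r)$ that is maximal among the conditions forcing $\check r\in\dot A$. These $\aleph_1$ antichains are countable, so they are all contained in $\mathbb{C}_\zeta$ for a single $\zeta<\omega_2$. Let $i=(\zeta,a,0)$, and let $c$ be the set of $k$ such that $s(k)=1$ for some $p\in G$ with $p(i)=(s,F)$. Note that $i$ can be added to the domain of any condition that lacks it, with value $(\emptyset,\emptyset)$.

If $r\in A$, then $G$ contains some $q\in a(r)$. For $p\le q$ with $p(i)=(s,F)$, adding $r$ to $F$ preserves \eqref{eq:condition}. By genericity some $p\in G$ has $p(i)=(s,F)$ with $r\in F$, and then $c\cap d_r\subset|s|$.

If $r\notin A$, take $q\in G$ forcing this. For every $p\le q$ with $p(i)=(s,F)$ we have $r\notin F$ by \eqref{eq:condition}. So there are arbitrarily large $k\in d_r\setminus\bigcup_{r'\in F}d_{r'}$. For any such $k\ge|s|$, extending $s$ by zeros followed by a $1$ at position $k$ gives a stronger condition. By genericity $c\cap d_r$ is infinite.
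\end{proof}

Call $J\subset I$ \emph{closed} if $\dom(q)\subset J$ whenever $(\zeta,a,\nu)\in J$ and $q\in\bigcup_{r\in R}a(r)$. By closing off in $\omega$ steps, every subset of $I$ of size at most $\aleph_1$ is contained in a closed set of size at most $\aleph_1$. If $J$ is closed and $p\in\mathbb{C}$, then $p\restriction J$ still satisfies \eqref{eq:condition}, so it is a condition.

\begin{lemma}\label{lem:auto}
In $L$, let $J$ be closed with $|J|\le\aleph_1$, and let $p,q\in\mathbb{C}$ satisfy $q\le p\restriction J$. Then there is an automorphism $\pi$ of $\mathbb{C}$, fixing every condition whose domain is contained in $J$, such that $\pi(p)$ is compatible with $q$.
\end{lemma}

\begin{proof}
Let $Z\subset\omega_2$ be the set of third coordinates of elements of $J\cup\dom(p)\cup\dom(q)$, so $|Z|\le\aleph_1$. For each pair $(\zeta,a)$ occurring in $I$, choose a permutation $\sigma_{\zeta,a}$ of $\omega_2$ such that
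\begin{align*}
\sigma_{\zeta,a}(\nu)&=\nu&&\text{if }(\zeta,a,\nu)\in J,\\
\sigma_{\zeta,a}(\nu)&\notin Z&&\text{if }(\zeta,a,\nu)\in\dom(p)\setminus J.
\end{align*}
A product of finitely many transpositions will do. Define $\pi$ on $I$ by recursion on the first coordinate:
\[\pi(\zeta,a,\nu)=(\zeta,a^\pi,\sigma_{\zeta,a}(\nu)),\qquad a^\pi(r)=\{\pi(u):u\in a(r)\},\]
where for a finite function $u$ we let $\pi(u)=\{(\pi(i),u(i)):i\in\dom(u)\}$.

We verify by induction on $\xi\le\omega_2$ that $\pi$ permutes $I_\xi$ and induces an automorphism of $\mathbb{C}_\xi$. For $\zeta<\xi$, the induction hypothesis shows that $a\mapsto a^\pi$ permutes the functions from $R$ to the countable subsets of $\mathbb{C}_\zeta$. Hence $\pi$ permutes the triples with first coordinate $\zeta$. So it permutes $I_\xi$ and induces an order automorphism of the finite partial functions from $I_\xi$ to $\mathbb{J}$. Such a function $u$ extends a member of $a(r)$ if and only if $\pi(u)$ extends a member of $a^\pi(r)$. Therefore $u$ satisfies \eqref{eq:condition} if and only if $\pi(u)$ does, which completes the induction.

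Next, $\pi$ fixes each $(\zeta,a,\nu)\in J$, by induction on $\zeta$: the closedness of $J$ gives $a^\pi=a$, and $\sigma_{\zeta,a}$ fixes $\nu$. Finally, $\pi$ sends $\dom(p)\setminus J$ outside $\dom(q)$ by the choice of $Z$. So every coordinate $i$ shared by $\pi(p)$ and $q$ lies in $\dom(p)\cap J$, where $q(i)\le p(i)=\pi(p)(i)$. Now Lemma \ref{lem:ccc} applies.
\end{proof}

\begin{lemma}\label{lem:capture}
Let $T\in L(\mathbb{R})^{L[G]}$ be a tree on $\omega\times\lambda$ for some ordinal $\lambda$. Then $T\in L[x]$ for some real $x\in L[G]$.
\end{lemma}

\begin{proof}
There are a formula $\psi$, a tuple of ordinals $\vec\alpha$, and a real $z$ such that
\[T=\{t\in(\omega\times\lambda)^{<\omega}:L[G]\models\psi(t,z,\vec\alpha)\}.\]
By the countable chain condition, $z$ has a name $\dot z$ built from check names and countably many conditions. In $L$, take a closed set $J$ of size at most $\aleph_1$ that includes the domains of these conditions, and let $\mathbb{C}\restriction J=\{p\in\mathbb{C}:\dom(p)\subset J\}$.

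If $p$ forces $\psi(\check t,\dot z,\vec\alpha)$, then so does $p\restriction J$. Otherwise some $q\le p\restriction J$ forces the negation. The automorphism $\pi$ of Lemma \ref{lem:auto} fixes $\dot z$, so the compatible conditions $\pi(p)$ and $q$ would force contradictory statements.

It follows that $T\in L[G\cap(\mathbb{C}\restriction J)]$. In $L$ there is an injection of $\mathbb{C}\restriction J$ into $R$. Applying Lemma \ref{lem:code} to the image of $G\cap(\mathbb{C}\restriction J)$ under this injection, we obtain a real from which $G\cap(\mathbb{C}\restriction J)$, and hence $T$, is constructible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coding}]
Let $M=L(\mathbb{R})^{L[G]}$. As the $L(\mathbb{R})$ of a model of ZFC, it satisfies ZF + DC. By Lemma \ref{lem:ccc}, the models $L$, $M$, and $L[G]$ have the same alephs.

Since $\mathbb{C}$ is ccc of size at most $\aleph_2$, we have $2^{\aleph_0}\le\aleph_2$ in $L[G]$, so $\Theta^M\le\aleph_3$. The decoding map of Lemma \ref{lem:code} is a surjection in $M$ from $\powerset(\omega)$ onto $\powerset(R)$, and $\powerset(R)$ maps onto $\aleph_2$ because $|R|=\aleph_1$. Thus $\Theta^M=\aleph_3$.

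By Shoenfield's theorem, it remains to show that $\p[T]$ is $\bfSigma^1_2$ for every tree $T\in M$ on any $\omega\times\lambda$. We may argue in $L[G]$, which has the same reals as $M$, and we may assume $\lambda>0$. For each constructible function $e:\omega\to\lambda$, define a tree on $\omega\times\omega$ by
\[T_e=\{(s,u):(s,e\circ u)\in T\}.\]
By the countable chain condition, the range of any $f\in\lambda^\omega$ is contained in the range of such an $e$. Therefore
\[\p[T]=\bigcup\{\p[T_e]:e\in\lambda^\omega\cap L\}.\]
By Lemma \ref{lem:capture}, all of the trees $T_e$ lie in a single model $L[x]$ with $x$ a real. This model satisfies CH, so there are at most $\aleph_1$ distinct trees among them. List these trees, allowing repetitions, as $(U_r:r\in R)$.

The last step is the coding argument of Martin and Solovay \cite{MS}. Let $(t_n:n<\omega)$ be a recursive enumeration of $(\omega\times\omega)^{<\omega}$, and let $c\subset\omega$ code the set
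\[\{n^\frown r:r\in R\text{ and }t_n\in U_r\}\subset R\]
as in Lemma \ref{lem:code}. Then $z\in\p[T]$ if and only if there are reals $r$ and $y$ such that $r\in L$ and
\[\forall k\,\forall n\,\big(t_n=(z\restriction k,y\restriction k)\implies c\cap d_{n^\frown r}\text{ is finite}\big).\]
The statement $r\in L$ is $\Sigma^1_2$ and the displayed statement is arithmetical, so $\p[T]$ is $\Sigma^1_2(c)$. Hence $M\models S_\infty=\bfSigma^1_2$.
\end{proof}

\end{document}
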